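\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cro}{\mathrm{cr}}

\begin{document}

\title{Faster computation of peaks in $k$-levels and parametric spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We list the local peaks of the $k$-level of $n$ lines in
$O(n\log n)+\tO((nk)^{3/5}(n/k^{3/2})^{\eps})$ time, where $\eps=10^{-300000}$.
This improves Chan's bound of roughly $n+(nk)^{3/5}$ by a power of $n$ whenever that bound is polynomially superlinear.
The analysis also shows that the $k$-level has $O(nk^{1/3-\eps})$ vertices; a power saving over Dey's bound was known only without an effective exponent.
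For a graph with $k$ nodes and $n$ linearly weighted edges, we find all peaks of the spanning bottleneck weight in $\tO(n\sqrt{k})$ time, which answers a question of Katoh and Tokuyama.
\end{abstract}

\section{Introduction}

Given $n$ linear functions of a parameter, the graph of their $k$-th smallest value is the \emph{$k$-level} $\Lev_k$ of an arrangement of lines. By symmetry we may take $k\le n/2$.

Dey~\cite{Dey} proved that $\Lev_k$ has $O(nk^{1/3})$ vertices, and T\'oth~\cite{Toth} constructed levels with $n2^{\Omega(\sqrt{\log k})}$ vertices. A recent preprint of OpenAI~\cite{OAI} lowers Dey's exponent by a positive constant. Its proof passes to limits of measures and gives no value for that constant.

Although the level can be long, it has fewer than $2k$ \emph{peaks}, that is, local maxima and minima. Katoh and Tokuyama~\cite{KT} found them in $O(n\log n)+\tO((kn)^{2/3})$ time, where $\tO$ hides powers of $\log n$. Chan~\cite{ChanLP} reduced this to roughly $n+(nk)^{3/5}$, or $n^{6/5}$ for the median level. We know of no later improvement.

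We compute the $\kappa$ peaks in a given interval in
\[
O(n\log n)+\tO\bigl(n(\kappa\sqrt{k}/n)^{2/5-\eps}\bigr)
\]
time, where $\eps=10^{-300000}$. For the median level this is $\tO(n^{6/5-\eps/2})$. A similar bound holds for the $\tau$ highest peaks. The saving is minute, and its interest is theoretical.

The algorithm cuts the level into pieces that involve few lines and applies Katoh and Tokuyama's search to each piece. With Dey's exponent this scheme gives Chan's bound, and we claim no novelty for the scheme. The saving rests on an explicit estimate for a band of consecutive levels, Theorem~\ref{thm:band}. To our knowledge, this estimate also gives the first explicit exponent below $4/3$ for the planar $k$-set problem.

Theorem~\ref{thm:band} is a quantitative counterpart of the activity packing theorem of~\cite{OAI}. Using that theorem instead, our algorithm would achieve the same time bound with an unspecified $\eps$. Two ideas that we use appear in~\cite{OAI}. One is that a constant-factor gain at a single scale iterates to a power saving. The other is that a nearly extremal configuration has three directions that control its Euclidean shape, which conflicts with the narrowness of most parameter intervals. Our contribution to this plan is a finite argument, in which graph bisection, a maximal inequality and a pigeonhole step on a grid replace the limits and the differentiation.

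Finally, consider a connected graph with $k$ nodes and $n$ edges whose weights are linear in a parameter. Katoh and Tokuyama studied the largest weight in its minimum spanning tree, and Chan~\cite{ChanMST} found the global minimum of this function in near-linear expected time. For computing all its peaks, \cite{KT} left open whether one can beat the $O(kn\log n)$ time needed to list all the trees~\cite{FSE}; see~\cite{AEGH} for a kinetic alternative. We find all peaks in $\tO(n\sqrt{k})$ time and list all the trees in $\tO(nk^{5/6})$ time.

\section{Preliminaries}

We use the real RAM and assume general position: no line is horizontal or vertical, no two are parallel, no three are concurrent, and no two vertices share a coordinate. We call the abscissa \emph{time}. A \emph{window} is a bounded time interval whose ends are not times of vertices; ends are shifted infinitesimally when necessary. We restrict time to one window containing all vertices.

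\subsection{Katoh and Tokuyama's algorithm}

\begin{theorem}[{\cite[Section 3]{KT}}]\label{thm:KT}
Consider a level of $n$ lines with $\kappa$ peaks in an interval $I$. In $O(n\log n)$ time one can compute $\kappa$, and also the number of maximal peaks in $I$ above a given height. The peaks in $I$ can be listed in $O(n\log n)+\tO((\kappa n)^{2/3})$ time, and the $\tau$ highest maximal peaks in $O(n\log^2n)+\tO((\tau n)^{2/3})$ time.
\end{theorem}

Slope selection~\cite{CSSS} finds the vertex of a given rank, in either coordinate, in $O(n\log n)$ time. A shallow cutting~\cite{CT} divides time into $O(n/k)$ windows in $O(n\log n)$ time. Each window comes with a list of $O(k)$ lines, of which $\Lev_k$ is a known level in that window.

\subsection{Crossing inequalities and a maximal inequality}

A straight-line graph with $v$ points, $e$ edges and $\cro$ crossing pairs has the following properties.

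\begin{itemize}
\item[(C1)] $e\le4\max\{v,(v^2\cro)^{1/3}\}$. This is the crossing lemma~\cite{ACNS}.
\item[(C2)] Any $v'$ points are incident to at most $16(v+(vv'\cro)^{1/3})$ edges.
\item[(C3)] Deleting at most $10\sqrt{\cro}+2(\sum_p\deg(p)^2)^{1/2}$ edges separates the points into two parts of size at least $v/3$~\cite{PSS}.
\item[(C4)] If $e\ge72v$, at least $e^7/(2(72v)^6)$ quadruples of edges cross pairwise.
\end{itemize}

For (C2), which follows the method of~\cite{PST}, apply (C1) to the edges among the $v'$ points. Suppose that $e'\ge12v$ edges leave these points. Keep each of the $v'$ points with probability $12v/e'$ and each other point with probability $12v'/e'$. Taking expectations in $e\le3v+\cro$ gives $e'^3\le288vv'\cro$.

For (C4), a graph without four pairwise crossing edges has at most $36v$ edges~\cite{Ack}. Every graph therefore has at least $e-36v$ such quadruples. Apply this after keeping each point with probability $72v/e$.

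\begin{lemma}\label{lem:max}
In a nonnegative sequence with sum $S$, at most $S/\lambda$ positions start a run whose average exceeds $\lambda$. At most $8S/\lambda$ positions have, for some $i\ge1$, a sum greater than $\lambda i$ within distance $i$.
\end{lemma}
\begin{proof}
Cover the positions of the first kind greedily from the left by disjoint runs with average above $\lambda$. Their total length is at most $S/\lambda$. For the second claim, apply the first in both directions with $\lambda/4$.
\end{proof}

\subsection{Bands and Dey's chains}

Identify the line $p(t)=at+b$ with the point $p=(a,b)$. A \emph{band} of \emph{width} $J$ is an interval $[k_1,k_1+J]\subseteq[1,n]$ of ranks. Its straight-line graph $G$ has an edge $pq$ whenever the lines $p$ and $q$ exchange two ranks of the band. If they do so at time $t$, the edge has slope $-t$. For a window $W$, let $G_W$ consist of the edges with time in $W$. Let $N(W)$ be the set of lines whose rank is in the band at some time in $W$.

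The chain decomposition of~\cite{AACS,Dey} is as follows. For each $i$ with $k_1\le i<k_1+J$, put a token on each of the $i$ initially lowest lines. When a line passes from rank $i$ to rank $i+1$, it hands this token to the line coming down. Each token traces a concave function of time, and its handovers form a convex \emph{chain} in $G$, which we orient by time. At most $nJ$ chains partition the edges, and a line carries at most $J$ tokens at any time.

\begin{lemma}[Dey's argument]\label{lem:dey}
$G_W$ has at most $J^2|N(W)|^2$ crossing pairs and at most $4J^{2/3}|N(W)|^{4/3}$ edges.
\end{lemma}
\begin{proof}
A crossing of edges with times $t<t'$ is a line that touches two token trajectories $c,c'$ from above, only at times $t$ and $t'$ respectively. Thus $c(t)>c'(t)$ and $c(t')<c'(t')$. Charge the crossing to $(c,c')$ and their first meeting after $t$. Distinct common upper tangents have contact intervals with disjoint interiors, so nothing is charged twice. The tokens arrive at the meeting on two different lines. The first was acquired during $W$ and the second is given up during $W$, so both lie in $N(W)$. This proves the first bound, and (C1) gives the second.
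\end{proof}

\begin{lemma}\label{lem:window}
Widen a band by $j$ ranks on each side, as far as $[1,n]$ permits. If the wider band has at most $j^2$ edges in $W$, then $|N(W)|\le J+4j+1$ for the original band.
\end{lemma}
\begin{proof}
At most $J+2j+1$ lines start in the wider band. Every other line of $N(W)$ is incident to at least $j$ of its edges in $W$, so there are at most $2j$ such lines.
\end{proof}

\section{An explicit bound for a band of levels}

Fix the constants
\begin{gather*}
\Lambda=10^{200},\qquad q_1=\Lambda^5,\qquad q_2=\Lambda^{150},\qquad M=q_2^3,\\
L=M^{M^3},\qquad q_3=L^2,\qquad R=L^{60}.
\end{gather*}

\begin{theorem}\label{thm:band}
A band of width $J\ge1$ among $n\ge RJ$ lines has at most $10^{-3}n^{4/3}J^{2/3}$ edges.
\end{theorem}

The proof occupies this section. Suppose that $G$ is a counterexample, and put $d=n^{1/3}J^{2/3}$ and $m=nd$. Then
\[
\frac m{1000}<|G|\le4m,\quad \cro(G)\le md^2,\quad nJ\le\frac m{L^{20}},\quad d\ge L^{20},\quad \frac nd\ge L^{40}.
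\]
In this section $O(\cdot)$ hides only numerical factors below $10^{20}$. All dependence on $\Lambda$ is displayed.

We shall find a region where the chains are evenly spread in suitable linear coordinates. In the same region, one chain will be crossed by too many nearly parallel chains.

\subsection{Windows, clusters and paths}

For $q\in\{q_1,q_2,q_3\}$, widen the band by $j=\lceil n/q^3\rceil\ge J$. By Lemma~\ref{lem:dey}, we can divide time into at most $10q^4$ windows, each with at most $j^2$ edges of the wider band. Refine each of the three divisions by the preceding ones. We call the resulting nested windows \emph{wide}, \emph{medium} and \emph{fine}. There are at most $30q^4$ windows with parameter $q$. By Lemmas~\ref{lem:dey} and~\ref{lem:window}, each satisfies
\begin{equation}\label{eq:win}
|N(W)|\le10n/q^3,\qquad |G_W|\le100m/q^4,\qquad \cro(G_W)\le100md^2/q^6 .
\end{equation}
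In particular, $\sum_W|N(W)|\le300nq$. Put $u=\lceil dL\rceil$.

\begin{lemma}\label{lem:cluster}
After deleting $O(m/L)$ edges, we can divide the points into $O(n/(dL^2))$ \emph{clusters} of size at most $uL$ with the following properties. No surviving edge joins two clusters. For every fine window $F$, each cluster is contained in $N(F)$ or disjoint from it.

Moreover, there are disjoint subsets of clusters, called \emph{blocks}, each with at most $10^{12}d$ points and at least $d^2$ surviving edges. Together they contain at least $m/2000$ surviving edges.
\end{lemma}
\begin{proof}
At most $8n/d$ points have degree above $d^2$. Delete their edges, which number $O(n+md^{-1/3})=O(m/L)$ by (C2). Now $\sum\deg^2\le8md^2$.

Let $f\le30L^8$ be the number of fine windows. A point $(a,b)$ lies in $N(F)$ exactly when
\[
\min_{t\in F}\bigl(\Lev_{k_1}(t)-at\bigr)\le b\le\max_{t\in F}\bigl(\Lev_{k_1+J}(t)-at\bigr).
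\]
The two bounding functions of $a$ have slopes in $-F$. The part of a chain before $F$ crosses each of their graphs at most once, and so does the part after $F$. Edges in $F$ have both ends in $N(F)$. Hence at most $4nJf=O(m/L)$ edges have exactly one end in some $N(F)$. Delete them.

Classify the points by their membership in the sets $N(F)$. Bounding functions of different windows have a monotone difference, so the $2f$ functions are linearly ordered in each of at most $2f^2$ vertical slabs. There are therefore at most $2f^2(f+1)^2\le n/(uL)$ classes.

Now apply (C3) repeatedly to all parts larger than a threshold $S$. The parts that arise with size in $((3/2)^iS,(3/2)^{i+1}S]$ are disjoint, and number at most $(2/3)^in/S$. By Cauchy--Schwarz, the number of edges cut is at most
\[
\sum_{i\ge0}16\sqrt{(2/3)^i(n/S)\,md^2}\le100\,m\sqrt{d/S}.
\]
Every newly created part has more than $S/3$ points. Taking $S=uL$ gives the clusters.

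To obtain the blocks, continue with $S=10^{12}d$; the edges cut at this stage still count as surviving. At most $10^{-4}m$ edges are cut, and there are at most $4n/S$ parts. Discarding the parts with fewer than $d^2$ edges loses at most $4\cdot10^{-12}m$ more edges.
\end{proof}

A \emph{path} is a maximal piece of a chain that consists of surviving edges from one fine window. Each path lies in one cluster, and there are $O(m/L+nJf)=O(m/L)$ paths. Two paths from different fine windows have disjoint slope ranges, so \emph{they meet at most once}. We need four definitions.

\begin{itemize}
\item A cluster is \emph{ordinary} if it has at most $\Lambda^3d^2L$ paths and lies in $N(F)$ for at most $\Lambda^3q_3$ fine windows $F$.
\item An edge is \emph{light} if both its ends have degree at most $\Lambda^3d/q$ in $G_W$. This is required for its wide window $W$ with $q=q_1$, and for its fine window with $q=q_3$.
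\item A surviving edge in cluster $D$ and fine window $F$ is \emph{steady} if it is light and each of its ends, as a line, meets at most $u$ other lines of $D$ during $F$.
\item A surviving edge is \emph{rich} if it is crossed by at least $d^2/(\Lambda^3q_2^2)$ surviving edges that share its cluster and its medium window, but not its fine window.
\end{itemize}

\begin{lemma}\label{lem:typical}
All but $O(m/\Lambda)$ surviving edges $e$ have the following properties.
\begin{itemize}
\item[(a)] The cluster of $e$ is ordinary, and $e$ is steady.
\item[(b)] The path of $e$ has at least $L/\Lambda$ steady edges.
\item[(c)] For every $i\le L/\Lambda$, this path has a run of $i$ edges starting with $e$, and at least half of them are rich.
\end{itemize}
\end{lemma}
\begin{proof}
There are $O(m/L)$ paths, and $\sum_F|N(F)|=O(nq_3)$. Hence the clusters that are not ordinary contain $O(n/\Lambda^3)$ points. By (C2), they contain $O(m/\Lambda)$ edges.

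By \eqref{eq:win}, only $O(n/(\Lambda^3q^3))$ points have degree above $\Lambda^3d/q$ in $G_W$. By (C2), they are incident to $O(n/q^3+m/(\Lambda q^4))$ edges of $G_W$. Summing over $W$ shows that $O(m/\Lambda)$ edges are not light. A line meets more than $u$ lines of its cluster in at most $L$ fine windows. So at most $nL\Lambda^3d/q_3\le m/\Lambda$ light surviving edges are not steady. This proves (a). The bound on the number of paths then gives (b).

Group the surviving edges that are not rich by cluster and medium window. The numbers of points in these groups sum to $O(nq_2)$. Crossings within a common fine window number $O(md^2/q_3^2)$ by \eqref{eq:win}. So the groups have $O(md^2/(\Lambda^3q_2^2))$ internal crossings in total. By (C1) and H\"older's inequality, their total number of edges is
\[
O\Bigl(nq_2+(nq_2)^{2/3}\bigl(md^2/(\Lambda^3q_2^2)\bigr)^{1/3}\Bigr)=O(m/\Lambda).
\]
To obtain (c), apply Lemma~\ref{lem:max} along each path to the indicator of these edges, with $\lambda=1/2$. Exclude also the last $L/\Lambda$ edges of each path.
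\end{proof}

\subsection{Choosing three directions}

Let $t_F$ be the left end of a fine window $F$. For a cluster $D$, choose $L+1$ parallel lines of the form $\{p:p(t_F)=\text{const}\}$. Place them so that the $L$ strips between them divide $D$ into consecutive groups of $u$ points, except that the last group may be smaller and later strips empty. These are the \emph{fences} of $(D,F)$. A path meets a fence at most twice.

Choose $e_1$ uniformly from the surviving edges inside blocks. Choose $e_2,e_3,e_4$ independently and uniformly from the surviving edges of the same block $Q$. Let $D$ be the cluster of $Q$, and let $F_l$ be the fine window of $e_l$. For any edge $e$, and any wide or fine window $W$ with parameter $q$,
\begin{equation}\label{eq:prob}
\Pr(e_l=e)\le\frac{2000}m,\qquad
\Pr(e_l\text{ is light and in }G_W\mid Q)\le\frac{10^{12}\Lambda^3}q .
\end{equation}
When $F_1,F_2,F_3$ are distinct, write $t_l=t_{F_l}$ and introduce the linear coordinates
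\[
X=(t_2-t_3)\,p(t_1),\qquad Y=(t_1-t_3)\,p(t_2),\qquad Z=X-Y=(t_2-t_1)\,p(t_3).
\]
The fences of $(D,F_1)$, $(D,F_2)$ and $(D,F_3)$ are level lines of $X$, $Y$ and $Z$, respectively.

\begin{lemma}\label{lem:event}
The event $E$ that all the following hold has probability at least $10^{-85}$.
\begin{itemize}
\item[(E1)] The four edges cross pairwise and satisfy (a)--(c), and $F_1,F_2,F_3$ are distinct.
\item[(E2)] For every $i$, the run of $i$ path edges starting with $e_4$ meets at most $\Lambda^{10}i$ fences of each of the three families.
\item[(E3)] In the $(X,Y)$-plane, the directions belonging to the medium window of $e_4$ span an angle of at most $1/(4M)$.
\end{itemize}
\end{lemma}
\begin{proof}
By (C4), the edges cross pairwise with probability at least $\frac12(72\cdot10^{12})^{-6}>10^{-84}$. It suffices to show that each further requirement removes probability $O(1/\Lambda)$. For the rest of (E1), this follows from Lemma~\ref{lem:typical} and \eqref{eq:prob}.

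For (E2), fix an ordinary $D$ and a fine $F$ with $D\subseteq N(F)$. There are $O(\Lambda^3q_3n/(dL^2))$ such pairs. The paths of $D$ meet the fences $O(\Lambda^3d^2L^2)$ times. By Lemma~\ref{lem:max}, only $O(d^2L^2/\Lambda^7)$ edges start a run that violates (E2) for these fences. Given $Q$, the edges $e_4$ and $e_l$ are independent for $l\le3$. By \eqref{eq:prob}, the probability removed is
\[
O\Bigl(\frac{\Lambda^3q_3n}{dL^2}\cdot\frac{d^2L^2}{\Lambda^7}\cdot\frac1m\cdot\frac{\Lambda^3}{q_3}\Bigr)=O(1/\Lambda).
\]

For (E3), call a medium window $V$ \emph{short} if its length satisfies $|V|\le|U|/(8M)$, where $U$ is the wide window containing it. Only $O(Mq_1^4)$ medium windows are not short. They contain $O(mMq_1^4/q_2^4)=O(m/\Lambda)$ edges.

Now fix $e_1,e_2,e_3$. As $t$ varies, the image of the direction vector $(1,-t)$ in the $(X,Y)$-plane moves at constant speed along a line that misses the origin. After an affine change of time, the angle spanned by $V$ is therefore $\int_V dt/(1+t^2)$. Suppose that $V$ is short and this angle exceeds $1/(4M)$. If $t_0$ is the point of $V$ nearest to $0$, then
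\[
|t_0|<4M\qquad\text{and}\qquad |U|\ge8M|V|>2(1+t_0^2).
\]
So $U$ contains one of the points $0,\pm1,\pm2,\pm4,\ldots$ of absolute value at most $8M$. This leaves fewer than $\Lambda$ choices for $U$. By \eqref{eq:prob}, the probability that $e_4$ is light and lies in one of them is $O(\Lambda^4/q_1)=O(1/\Lambda)$.
\end{proof}

Let $z$ be the first point of $e_4$. Any two of the three fence families form a grid of $L^2$ cells.

\begin{lemma}\label{lem:spread}
For some value $T$ of $(D,F_1,F_2,F_3)$, the following holds conditionally on $E$ and $T$. Each cell of each of the three grids contains $z$ with probability at most $\Lambda^{41}/L^2$.
\end{lemma}
\begin{proof}
Fix any $T$ and a cell, say of the $(X,Y)$-grid. Suppose that $E$ and $T$ occur with $z$ in this cell.

Any two points $p,p'$ of the path of $e_1$ meet, as lines, during $F_1$. Every line between them at time $t_1$ meets one of them by then. If both are ends of steady edges of this path, at most $2u$ points of $D$ lie between them in the $X$-order. Their strip indices then differ by at most three.

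The edge $e_1$ is steady and crosses $e_4$, which meets at most $\Lambda^{10}$ fences of each family. So all steady edges of the path of $e_1$ have their ends within $\Lambda^{10}+3$ strips of $z$. These strips contain $O(\Lambda^{10}u)$ points of $D$, each incident to at most $\Lambda^3d/q_3$ light edges in $F_1$. By (b), there are only $O(\Lambda^{14}d^2/q_3)$ possibilities for the path of $e_1$. The same holds for $e_2$.

The two paths meet at most once, so they determine $e_1$ and $e_2$. A given pair $(e_1,e_2)$ has probability $O(1/(md^2))$. Given this pair, $e_3$ is light and in $F_3$ with probability $O(\Lambda^3/q_3)$. Hence
\[
\Pr(E,\ T,\ z\text{ in the cell})=O\bigl(\Lambda^{31}d^2/(mq_3^3)\bigr).
\]
The other two grids are symmetric. Since $D$ is ordinary, only $O(\Lambda^9q_3^3m/(d^2L^2))$ values of $T$ are compatible with $E$. Take the most likely one. The conditional probability of a cell is then at most $10^{125}\Lambda^{40}/L^2$.
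\end{proof}

\subsection{Finding an evenly spaced region}

Condition on $E$ and this $T$ from now on. Extend each path of $D$ by prolonging its first and last edges to rays. Put $\lambda=\Lambda^{45}$. Call an outcome, and its point $z$, \emph{good} if the following hold for all $i\ge1$, and also with $X$ and $Y$ exchanged.

\begin{itemize}
\item[(G1)] In the $(X,Z)$-grid, the cells within $i$ steps of $z$ along its $Z$-strip meet at most $\lambda i$ of the $Y$-fences.
\item[(G2)] In the $(X,Y)$-grid, the cells within $i$ steps of $z$ along its $X$-strip meet at most $\lambda id^2$ extended paths.
\end{itemize}

A fence of the third family, or an extended path, meets $O(L)$ cells of a grid. There are $L+1$ such fences and at most $\Lambda^3d^2L$ paths. By Lemma~\ref{lem:max}, each condition fails in $O(\Lambda^3L^2/\lambda)$ cells. By Lemma~\ref{lem:spread}, an outcome is good with probability at least $1/2$. By the same lemma, good points occupy at least $L^2/(2\Lambda^{41})$ cells of the $(X,Y)$-grid.

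Subdivide this grid recursively, each square into $M\times M$ children with equally many cells. The depth is $M^3$. If every subdivided square had a child without a good point, the number of occupied cells would be at most
\[
L^2(1-M^{-2})^{M^3}\le L^2e^{-M}<L^2/(2\Lambda^{41}).
\]
So some square has a good point in every child. Let its children consist of $s\times s$ cells. Let $\xi_1,\dots,\xi_M$ be the $X$-widths of its columns of children, and $\eta_1,\dots,\eta_M$ the $Y$-heights of its rows, in order of increasing coordinate. Put
\[
g=2\lambda+1,\qquad w=\max\{\xi_a,\eta_b: a,b\ge2\}.
\]

\begin{lemma}\label{lem:even}
Any $g^2$ consecutive columns have total width at least $w$, and any $g^2$ consecutive rows have total height at least $w$.
\end{lemma}
\begin{proof}
Let $a\ge2$ and $b+g-1\le M$. Start from a good point in child $(a-1,b)$, and move in direction $(1,1)$ to the right side of column $a$. This keeps $Z$ constant and advances at most $2s$ strips in $X$. By (G1), we meet at most $2\lambda s$ of the $Y$-fences, so we do not pass the top of row $b+g-1$. Therefore
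\[
\xi_a\le\eta_b+\dots+\eta_{b+g-1}.
\]
The same holds with rows and columns exchanged.

By symmetry, let $w$ be the width of a column. Then any $g$ consecutive rows have height at least $w$. In particular, $\eta_b\ge w/g$ for some $b\ge2$. Hence any $g$ consecutive columns have width at least $w/g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Take a good outcome with $z$ in child $(M/2,M/2)$. Consider the run of $i=Ms/(4\Lambda^{10})\le L/\Lambda$ edges starting with $e_4$. By (E2), it meets at most $Ms/4$ fences of each family. It thus stays in rows and columns $2,\dots,M$, and within $Mw$ of $z$ in both coordinates.

By (c), at least half of these edges are rich. A path from another fine window crosses the run at most once. The number of distinct paths of $D$ that cross the run and lie in the medium window of $e_4$ is therefore at least
\begin{equation}\label{eq:many}
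\frac i2\cdot\frac{d^2}{\Lambda^3q_2^2}=\frac{\Lambda^{137}}8\,sd^2 .
\end{equation}

By (E3), after exchanging $X$ and $Y$ if necessary, all directions of this medium window are within $60^\circ$ of the $X$-axis. Their slopes then differ by at most $1/M$. The extensions of the paths just counted are graphs over the whole $X$-axis. Each crosses the run within horizontal distance $Mw$ of $z$, so each meets the vertical line through $z$ within distance $w$ of $z$. By Lemma~\ref{lem:even}, it does so within $(g^2+1)s$ cells of $z$. By (G2), the number of such paths is at most
\[
\lambda(g^2+1)sd^2\le10\Lambda^{135}sd^2 .
\]
This contradicts \eqref{eq:many}.
\end{proof}

\section{Computing the peaks of the $k$-level}

Put $r=R^2$, $\gamma=2/5-\eps$ and $\beta=\gamma/(2-2\gamma)$. Then $1/3-2\eps\le\beta\le1/3-\eps$. Since $\log_2r=120M^3\log_2M<10^{270010}$, we have $r^{2\eps}\le2$, and so
\begin{equation}\label{eq:r}
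r^{4/3}/2\le r^{1+\beta}.
\end{equation}
The basic subroutine splits a level without tracing it. Its pruning step comes from the ham-sandwich algorithm of Lo, Matou\v{s}ek and Steiger~\cite{LMS}.

\begin{lemma}\label{lem:split}
Let $j\ge7$ be an integer. Given a level of at most $rj$ lines and a window, we can divide the window into at most $r^{1+\beta}$ windows in $O(j\log j)$ time. For each we obtain a list of at most $j$ lines, of which the given level is a known level in that window.
\end{lemma}
\begin{proof}
Let the level be $\Lev_k$, and put $h=\lfloor(j-1)/6\rfloor\ge j/12$. By slope selection, cut the window into $O(r^2)=O(1)$ slabs, each containing at most $h^2$ vertices of the arrangement. Consider the band of existing ranks in $[k-h,k+h]$. Call a line a \emph{candidate} for a slab unless it is above the band at both ends or below it at both ends.

Suppose that some ranks lie above the band. Join the points just above $\Lev_{k+h}$ at the two ends of the slab by a segment. Equally many lines cross this segment upward and downward. Each line of the first kind meets each line of the second kind inside the slab, so there are at most $h$ of each. At least $k$ lines thus stay below the segment, and so does $\Lev_k$. The situation below the band is symmetric. Consequently a slab has at most $4h+1\le j$ candidates, and every other line stays strictly on one side of $\Lev_k$.

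Merge consecutive slabs greedily, as long as the group has at most $j$ candidates in total. These form the list of the group. The new index of the level is $k$ minus the number of omitted lines below it.

It remains to count the groups. Every group but the last, together with the next slab, forms a window $W$ with $|N(W)|>6h+1$. By Lemma~\ref{lem:window}, $W$ contains more than $h^2$ edges of the band widened by $h$. Each edge is counted at most twice. The wider band has width $J\le4h$, and there are at most $12rh$ lines. If there are fewer than $RJ$ lines, it has at most $(4Rh)^2$ edges. Otherwise Theorem~\ref{thm:band} applies. So the number of groups is at most
\[
1+\frac2{h^2}\Bigl(10^{-3}(12rh)^{4/3}(4h)^{2/3}+(4Rh)^2\Bigr)\le0.14\,r^{4/3}+33r\le r^{4/3}/2 .
\]
Now use \eqref{eq:r}.
\end{proof}

\begin{proposition}\label{prop:cover}
For $1\le j\le k$, we can divide $\Lev_k$ into $O((n/j)(k/j)^\beta)$ pieces in $O(n(k/j)^\beta\log n)$ time, so that each piece lies on a known level of a list of $O(j)$ lines.
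\end{proposition}
\begin{proof}
Start from a shallow cutting with lists of size at most $Ck$, where $C\ge7$ is a constant. Apply Lemma~\ref{lem:split} to every window in rounds. After round $i$ there are $O((n/k)r^{(1+\beta)i})$ windows, with lists of size at most $\lceil Ck/r^i\rceil$. Stop at the last $i$ for which this bound is at least $\max\{j,7\}$. Round $i$ costs $O(nr^{\beta i}\log n)$, and these costs form a geometric series.
\end{proof}

Taking $j=1$ gives the combinatorial bound.

\begin{corollary}
The $k$-level of $n$ lines has $O(nk^{1/3-\eps})$ vertices, where $\eps=10^{-300000}$.
\end{corollary}

\begin{theorem}\label{thm:main}
If $\Lev_k$ has $\kappa$ peaks in an interval $I$, they can be listed in
$O(n\log n)+\tO\bigl(n(\kappa\sqrt k/n)^{2/5-\eps}\bigr)$ time.
\end{theorem}
\begin{proof}
Compute $\kappa$, and put $\mu=\kappa\sqrt k/n$. Since $\kappa<2k\le n$, we have $\mu\le\sqrt k$. Apply Proposition~\ref{prop:cover} with a value of $j$ chosen below, and apply Theorem~\ref{thm:KT} to the part of each piece within $I$. Suppose that there are $P$ pieces. Their numbers of peaks in $I$ sum to $\kappa$, so by H\"older's inequality the total time is
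\[
O(n(k/j)^\beta\log n)+\tO\bigl((P\kappa^2j^2)^{1/3}\bigr).
\]
If $\mu\le1$, take $j=k$. Then $P\kappa^2j^2=O(n^3\mu^2)$, and $\mu^{2/3}\le\mu^\gamma$. If $\mu>1$, take $j=k\mu^{-2(1-\gamma)}\ge1$. Then $(k/j)^\beta=\mu^\gamma$, and $P\kappa^2j^2=O(n\mu^\gamma\kappa^2j)=O(n^3\mu^{3\gamma})$.
\end{proof}

\begin{corollary}
The whole set of peaks of $\Lev_k$ can be listed in
$O(n\log n)+\tO\bigl((nk)^{3/5}(n/k^{3/2})^\eps\bigr)$ time.
\end{corollary}

\subsection{Computing the highest peaks}

\begin{theorem}
The $\tau$ highest maximal peaks of $\Lev_k$ in an interval $I$ can be found in
$O(n\log^2n)+\tO\bigl(n(\tau\sqrt k/n)^{2/5-\eps}\bigr)$ time.
\end{theorem}
\begin{proof}
If $I$ has at most $\tau$ maximal peaks, use Theorem~\ref{thm:main}. Otherwise, as in~\cite{KT}, run a binary search over the heights of vertices, using slope selection and the counting procedure of Theorem~\ref{thm:KT}. In $O(n\log^2n)$ time this gives a height with exactly $\tau$ maximal peaks of $I$ above it.

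Form the pieces as in the preceding proof, with $\tau$ in place of $\kappa$. In each piece, count the maximal peaks of $I$ above this height, and ask Theorem~\ref{thm:KT} for that many highest ones. The counts sum to $\tau$, so the same calculation applies.
\end{proof}

\section{Bottleneck peaks in a parametric spanning tree}

Consider a connected graph with $k$ nodes and $n$ edges. Identify each edge with the line that gives its weight. Let $T(t)$ be the minimum spanning tree at time $t$. Its heaviest edge is the \emph{spanning bottleneck edge}, with weight $w_{SBE}(t)$.

An edge is in $T(t)$ exactly when the edges below it do not connect its ends. So the tree changes only at a vertex of the arrangement, where the line of larger slope is replaced by the other line. We call such a vertex a \emph{swap}. It is a \emph{summit} if a positive slope is replaced by a negative one.

As observed in~\cite{KT}, the number of tree edges of positive slope never increases, so there are fewer than $k$ summits. Between swaps $w_{SBE}$ is convex, so every maximal peak is a summit. Hence there are fewer than $2k$ summits and peaks in total. We search for them in planar cells, extending the count over time intervals used in~\cite{KT}.

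\subsection{Testing a cell}

Let $\Delta$ be a convex polygon with $O(1)$ sides, in general position with respect to the arrangement, and crossed by $j$ lines. Its \emph{minor} is obtained by contracting the edges below $\Delta$ and deleting those above it. Of the isolated nodes we keep only their number, so the minor has size $O(j+1)$.

\begin{lemma}\label{lem:cell}
Given the minor, we can decide in $\tO(j+1)$ time whether $\Delta$ contains a swap, and whether it contains a summit or a peak of $w_{SBE}$.
\end{lemma}
\begin{proof}
Walk around $\partial\Delta$ and maintain the components formed by the edges below the current point. This takes $O(j)$ dynamic connectivity operations, each of polylogarithmic amortized cost~\cite{HLT}. Wherever a line meets $\partial\Delta$, we learn whether it is a tree edge there. We also learn whether it is the bottleneck edge, since this means that adding it joins the last two components.

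Let $\delta_e$ be the indicator that $e$ is a tree edge where it enters $\Delta$, minus the same indicator where it leaves. For any numbers $c_e$, telescoping along each line gives
\[
\sum_e c_e\delta_e=\sum_{\text{swaps }e\to e'\text{ in }\Delta}(c_e-c_{e'}).
\]
If $c_e$ is the slope of $e$, this sum is positive exactly when $\Delta$ contains a swap. If $c_e$ is the indicator of positive slope, the sum counts the summits.

Use the latter $c_e$ again, with ``bottleneck edge'' in place of ``tree edge''. The sum is now the number of maximal peaks in $\Delta$ minus the number of minimal peaks. If $\Delta$ has no summit, it has no maximal peak, so this sum detects the minimal peaks.
\end{proof}

\subsection{Computing all peaks and all transitions}

We use Chazelle's hierarchical cuttings~\cite{Chaz}. For a constant $\rho>1$, depth $i$ of the hierarchy consists of $O(\rho^{2i})$ triangles, each crossed by at most $n/\rho^i$ lines. Each triangle has $O(1)$ children, which are computed from the lines crossing it in time linear in their number.

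\begin{lemma}\label{lem:search}
Let the \emph{targets} be either the swaps in a given window, or the summits and peaks in it. If there are $s$ targets, they can be listed in $\tO(n\sqrt{s+1})$ time.
\end{lemma}
\begin{proof}
Clip the cells to the window and to a box containing all vertices. For the tests, translate the hierarchy by a generic infinitesimal vector. This adds at most six crossing lines to a triangle, since any added line passes through one of its original corners.

Starting at the root, expand a cell only if Lemma~\ref{lem:cell} finds a target in it. The minor of a child is obtained from that of its parent in linear time. When $O(1)$ lines remain, inspect their vertices directly. At most $s$ cells are expanded at each depth, so the time is
\[
\sum_i\tO\bigl(\min\{\rho^{2i},s+1\}\,n/\rho^i\bigr)=\tO(n\sqrt{s+1}).\qedhere
\]
\end{proof}

\begin{theorem}
All peaks of $w_{SBE}$ can be listed in $\tO(n\sqrt k)$ time. All transitions of $T(t)$ can be listed in $\tO(nk^{5/6})$ time.
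\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:search} with $s<2k$.

For the second, recall that there are $O(nk^{1/3})$ swaps~\cite{Dey,Epp}. This bound and the search for swaps apply equally to minimum spanning forests. If $n\le k$, Lemma~\ref{lem:search} takes $\tO(nk^{2/3})$ time.

If $n>k$, use sparsification as in~\cite{FSE}. Split the edges into halves and solve both recursively. At every time, the desired forest lies in the union of the two forests. Divide time into $P=O(nk^{-2/3})$ windows, each with at most $k$ swaps of these forests. In each window only $3k$ edges can matter, and we apply Lemma~\ref{lem:search} to them. By Cauchy--Schwarz, the cost is $\tO(kP+k\sqrt{Pnk^{1/3}})=\tO(nk^{5/6})$. The recursion adds a logarithmic factor.
\end{proof}

\section{Concluding remarks}

We have not optimized $\eps$. The main loss is the search for a square with a good point in every child, which makes $L$ exponential in $M$. The other losses in Section~3 are polynomial.

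Any smaller exponent $\beta>0$ in Proposition~\ref{prop:cover} gives $\tO(n^{(1+3\beta)/(1+2\beta)})$ time for the peaks of the median level. Whether near-linear time is possible remains open, both for levels and for the bottleneck edge.

\end{document}
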